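# A short proof that minimum degree k+1 forces k cycles with lengths in a progression of difference one or two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba and Yamashita proved that every 2-connected graph of minimum degree at least $k+1$ has $k$ cycles whose lengths form an arithmetic progression with difference one or two. Gao, Huo, Liu and Ma independently proved this without the connectivity assumption. We give a short self-contained proof of the general form. The idea is to prove slightly more by induction: the cycles can be chosen to share two consecutive edges, one of them prescribed.

## 1. Introduction

Graphs are finite and simple, and a 2-connected graph has at least three vertices. A finite set of integers is *admissible* if it is an arithmetic progression with difference 1 or 2. Paths or cycles are *admissible* if their lengths are distinct and form an admissible set. We allow paths of length 1.

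**Theorem 1.** *For every $k\ge1$, every graph of minimum degree at least $k+1$ contains $k$ admissible cycles.*

### Previous work

Bondy and Vince [2] proved the case $k=2$. Liu and Ma [7] proved Theorem 1 for bipartite graphs and conjectured it in general. The 2-connected case is the main theorem of Chiba and Yamashita [4], who used it to complete the proof of a conjecture of Thomassen [9].

Gao, Huo, Liu and Ma [6] proved Theorem 1 in full, by way of a theorem on paths (Corollary 3 below). Theirs is the simplest previous proof that I know of. It takes the case $k=2$ from Fan [5] and then analyses three kinds of extremal "core": a clique, a clique joined to two further vertices, and a complete bipartite graph. Each kind needs its own case analysis of how the rest of the graph attaches to it.

Chiba, Ota and Yamashita [3] refined this method to allow one more vertex of small degree. Bai, Grzesik, Li and Prorok [1] and Luo, Ma and Zhao [8] obtained results for minimum degree $k$, using these path theorems as tools. We do not reprove these refinements.

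### What is new

We prove the following strengthening of the path theorem of [6].

**Theorem 2.** *Let $k\ge 1$, and let $xy$ be an edge of a 2-connected graph $G$ in which every vertex other than $x$ and $y$ has degree at least $k+1$. Then $y$ has a neighbour $w\ne x$ such that $G-y$ contains $k$ admissible $x$–$w$ paths.*

In other words, there are $k$ admissible $x$–$y$ paths *with the same last edge*. To my knowledge this statement is new. Its advantage is that it is much easier to prove.

We use the induction hypothesis twice, once in each direction. Applied towards $x$, it gives paths that all arrive at a single vertex, so they can all be extended in the same ways. This yields one short claim that replaces the analyses of attachments. Applied towards $y$, it finishes the proof. No extremal cores are needed: we remove only an edge, a three-vertex path, a 4-cycle or a star at $x$. The proof uses no earlier result on path or cycle lengths.

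Several ingredients come from [6, 7]: induction on graphs with two roots, replacing a vertex set by a new root, adding progressions, and distinguishing cases by the short cycles through $x$.

## 2. Proof of Theorem 2

We use the following fact.

> **(S)** If $P$ and $Q$ are nonempty admissible sets, then $P+Q=\{p+q:p\in P,\ q\in Q\}$ is admissible and has at least $|P|+|Q|-1$ elements.

This is clear if one set is a singleton or the two differences agree. Otherwise $P+Q$ is an interval of integers, and the bound again holds.

Suppose that Theorem 2 is false. Among all counterexamples, for all $k$, take one with the fewest vertices. Since $G-y$ is connected and $y$ has a neighbour other than $x$, we have $k\ge2$.

Throughout, $Z$ denotes a vertex set with $x\in Z$ and $y\notin Z$. A vertex $v$ is *outside* if $v\notin Z\cup\{y\}$. For such a vertex, let

- $d_Z(v)$ be the number of neighbours of $v$ in $Z$;
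- $L_Z(v)$ be the set of lengths of $x$–$v$ paths in $G[Z\cup\{v\}]$.

Call $Z$ *good* if $L_Z(v)$ contains an admissible set of size $d_Z(v)$ for every outside vertex $v$ with $d_Z(v)\ge 1$.

### The smaller graph

Both uses of induction involve the same construction. Suppose that $b\notin Z$, that $D$ is the vertex set of a component of $G-Z-b$ with $y\notin D$, and that $B=G[D\cup\{b\}]$ is connected and has no cut-vertex. Suppose also that an integer $m\ge1$ and a nonempty set $A\subseteq D$ satisfy

$$d_Z(v)\le m\ \text{ for } v\in A,\qquad d_Z(v)\le m-1\ \text{ for } v\in D\setminus A.$$

Form $B^+$ from $B$ by adding a new vertex $z$ joined to every vertex of $A\cup\{b\}$.

The graph $B^+$ is 2-connected, because $B$ is an edge or is 2-connected, and $z$ has at least two neighbours. Every vertex of $D$ has degree at least $(k+1)-(m-1)$ in $B^+$. If $b\ne y$ or $|Z|\ge2$, then $B$ omits at least two vertices of $G$, so $B^+$ is smaller than $G$. In that case Theorem 2 applies to $B^+$ and the edge $bz$, with its ends in either order, and with

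$$k'=\max\{1,\ k-m+1\}$$

in place of $k$. Note that $k'+m-1\ge k$.

### Step 1. Induction towards $x$

**Claim.** *If $Z$ is good and $G-Z$ is connected, then $G-Z$ has no cut-vertex other than $y$.*

*Proof.* Suppose otherwise. Choose a cut-vertex $b\ne y$ of $G-Z$ and a component $D$ of $G-Z-b$ not containing $y$, with $|D|$ as small as possible. Then $B=G[D\cup\{b\}]$ is connected. It has no cut-vertex: such a vertex $c$ would lie in $D$, and a component of $B-c$ not containing $b$ would be a smaller choice of $D$.

Let $m=\max_{v\in D}d_Z(v)$, and let $A$ be the set of vertices of $D$ attaining this maximum. Since $G-b$ is connected, $m\ge1$.

Apply Theorem 2 to $B^+$ with $(b,z)$ in the roles of $(x,y)$. We obtain **one** vertex $v\in A$ and $k'$ admissible $v$–$b$ paths in $B$. Since $Z$ is good, there are also $m$ admissible $x$–$v$ paths in $G[Z\cup\{v\}]$.

Fix a $b$–$y$ path $R$ in $G-Z$; it avoids $D$. Let $w$ be the neighbour of $y$ on $R$, possibly $w=b$. Follow any of the $x$–$v$ paths, then any of the $v$–$b$ paths, and then $R$ as far as $w$. The result is a path in $G-y$. By (S), these paths include $m+k'-1\ge k$ admissible $x$–$w$ paths, a contradiction. ∎

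### Step 2. Choosing $Z$

We find a set $Z$ with $|Z|\ge2$, a nonempty set $A$ of outside vertices, and an admissible set $L$ of size $m\ge1$ such that:

**(a)** $Z$ can be ordered, starting with $x$, so that every nonempty initial segment is good;

**(b)** every $v\in A$ has $L\subseteq L_Z(v)$ and $d_Z(v)\le m$, and every other outside vertex $v$ has $d_Z(v)\le m-1$.

In this step, all cycles and all neighbourhoods $N(\cdot)$ are taken in $G-y$.

The vertex set of a path that starts at $x$ and has at most three vertices is good. Indeed, distinct neighbours of $v$ on the path give $x$–$v$ paths of distinct lengths, and every nonempty subset of $\{1,2,3\}$ is admissible. This proves (a) in Cases 1 and 2 below, and covers the proper initial segments in Case 3.

**Case 1: some edge $xt$ lies in a triangle.** Take

$$Z=\{x,t\},\qquad A=N(x)\cap N(t),\qquad L=\{1,2\}.$$

Then (b) is immediate.

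In the remaining cases, $x$ lies in no triangle.

**Case 2: there is a 4-cycle $xtsux$ with $N(t)\cap N(s)=\emptyset$.** Take

$$Z=\{x,t,s\},\qquad A=(N(x)\cap N(s))\setminus\{t\},\qquad L=\{1,3\}.$$

Here $u\in A$, and each $v\in A$ has the paths $xv$ and $xtsv$. An outside neighbour of $t$ is adjacent to neither $x$ nor $s$, so (b) holds.

**Case 3: there is a 4-cycle $xtsux$ with $N(t)\cap N(s)\ne\emptyset$.** Take

$$Z=\{x,t,s,u\},\qquad A=N(t)\cap N(s),\qquad L=\{2,3,4\}.$$

The 4-cycle has no chord, so the vertices of $A$ are outside. Each $v\in A$ has the paths $xtv$, $xtsv$ and $xustv$. A neighbour of $x$ is adjacent to neither $t$ nor $u$. Hence an outside vertex with at least three neighbours in $Z$ has exactly the neighbours $t,s,u$ there, and lies in $A$. This proves (b).

To see that $Z$ is good, let $v$ be outside. The case $d_Z(v)=1$ is trivial, and we have just treated $d_Z(v)=3$. If $d_Z(v)=2$, then either $v$ is adjacent to $x$ and $s$, giving lengths $1,3$, or $v$ is adjacent to $t$ or $u$, giving lengths $2,4$. So (a) holds.

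**Case 4: $x$ lies in no 4-cycle.** Take

$$Z=\{x\}\cup N(x),\qquad A=\{v\text{ outside}: d_Z(v)\ge1\},\qquad L=\{2\}.$$

If $x\in Z'\subseteq Z$, then a vertex not in $Z'\cup\{y\}$ has at most one neighbour in $Z'$, since two would give a triangle or a 4-cycle through $x$. This proves (a) and (b).

As $G$ is 2-connected, there is a vertex $t\in N(x)$, so $|Z|\ge 2$. Its degree in $G$ is at least $k+1\ge3$, so it has a neighbour other than $x$ and $y$. That neighbour is not in $N(x)$, so $A\neq\emptyset$.

### Step 3. Induction towards $y$

Delete the vertices of $Z$ one at a time, in the order given by (a). The graph $G-x$ is connected. By the Claim, each later vertex is not a cut-vertex when it is deleted, so the graph stays connected. A last application of the Claim shows that $G-Z$ has no cut-vertex other than $y$.

Let $D$ be a component of $G-Z-y$ that meets $A$. Then $B=G[D\cup\{y\}]$ is connected. It has no cut-vertex, since such a vertex would lie in $D$ and be a cut-vertex of $G-Z$. By (b), we may form $B^+$ with $b=y$ and the set $A\cap D$.

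Apply Theorem 2 to $B^+$ with $(z,y)$ in the roles of $(x,y)$. We obtain a neighbour $w\in D$ of $y$ and $k'$ admissible $z$–$w$ paths in $B^+-y$.

Each of these paths begins with an edge $zv$, where $v\in A$, and then stays in $D$. By (b), we can replace that edge by an $x$–$v$ path in $G[Z\cup\{v\}]$ of any length in $L$. The set $L$ does not depend on $v$. So (S) gives $k'+m-1\ge k$ admissible $x$–$w$ paths in $G-y$. This contradiction proves Theorem 2. ∎

## 3. Proof of Theorem 1

Let $B$ be a block of the graph containing at most one cut-vertex. Let $x$ be that cut-vertex if there is one, and any vertex of $B$ otherwise. Every other vertex of $B$ has degree at least $k+1\ge2$ in $B$, so $B$ is 2-connected.

Apply Theorem 2 to $B$ and any edge $xy$ of $B$. Closing each of the $k$ admissible $x$–$w$ paths with the path $wyx$ gives $k$ admissible cycles. ∎

## 4. Further consequences

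**Corollary 3** (Gao, Huo, Liu and Ma [6]). *Let $x,y$ be distinct vertices of a 2-connected graph $G$ in which all other vertices have degree at least $k+1$. Then $G$ has $k$ admissible $x$–$y$ paths, each of length at least 2.*

*Proof.* Add the edge $xy$ if it is missing, apply Theorem 2, and append $wy$ to each path. ∎

For completeness we also derive Thomassen's two conjectures [9], which were settled in [4, 6, 7]. For even $k$ we reduce to bipartite graphs, following Liu and Ma [7].

**Corollary 4.** *A graph $G$ of minimum degree at least $k+1$ has cycles of all even lengths modulo $k$. If $G$ is also 2-connected and non-bipartite, it has cycles of all lengths modulo $k$.*

*Proof.* For odd $k$, an admissible set of size $k$ meets every residue class, so Theorem 1 suffices.

Let $k=2r$. We may assume that $G$ is connected. Let $H$ be the spanning bipartite subgraph formed by a maximum cut. Moving one vertex to the other side cannot enlarge the cut, so $H$ has minimum degree at least $r+1$. Swapping the sides within a component of $H$ cannot enlarge it either, so $H$ is connected. By Theorem 1, $H$ has cycles of $r$ consecutive even lengths. These cover the even residues.

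Now let $G$ be 2-connected and non-bipartite. Choose a block $B$ of $H$ and an $x$–$y$ path $Q$ in $G$ as follows.

- If $H$ is 2-connected, let $B=H$, and let $Q$ be an edge $xy$ of $G$ that is not in $H$.
- Otherwise let $B$ be an end-block of $H$ with cut-vertex $y$. Since $G-y$ is connected, $G$ has an edge $xv$ with $x\in V(B-y)$ and $v\notin V(B)$. This edge is not in $H$. Let $Q$ consist of $xv$ followed by a $v$–$y$ path in $H-V(B-y)$.

In both cases $Q$ meets $B$ only in $x$ and $y$, and has exactly one edge not in $H$. By Corollary 3, $B$ has $r$ admissible $x$–$y$ paths. Each forms an odd cycle with $Q$. So $G$ has cycles of $r$ consecutive odd lengths, and these cover the odd residues. ∎
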